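# Big and little disks without exactness: a potential identity for Lagrangian cobordisms in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta proved that if two link diagrams are joined by a relatively exact Lagrangian cobordism, then every "big" disk satisfying an area bound forces a "little" disk of no greater area. We prove this for every oriented Lagrangian cobordism, with no exactness hypothesis and no area bound, and show that the little disk can be chosen convex and aligned. The result follows from an identity between the polygon counts of the two diagrams. This identity also gives monotone capacities, and sharp obstructions that Datta's theorem misses even for exact cylinders.

## 1. Results

### Setting

Use coordinates $(z,w)$ on $\mathbb C^2$ with the standard form $\omega$, and write $w=h+it$. The height $h$ and time $t$ are called $x_2$ and $y_2$ in [D].

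A *cobordism* is a compact, oriented, embedded Lagrangian surface $L\subset\{0\le t\le1\}$ that meets $\{t=0\}$ and $\{t=1\}$ transversally, exactly in $\partial L=(-K_0)\sqcup K_1$. We assume that the $z$-projections $D_0,D_1$ of $K_0,K_1$ are immersed with only transverse double points. The surface may be disconnected, and either end may be empty.

A *polygon* of $D_j$ is an orientation-preserving immersion of a closed disk into the plane, with boundary on $D_j$ and finitely many corners, possibly none. Each corner must be convex, that is, cover exactly one quadrant of a crossing. Polygons are taken up to reparametrization, and area is counted with multiplicity. Only finitely many polygons have area below a given bound, since they are assembled from boundedly many triangles of a fixed triangulation of the bounded faces.

- A corner is *positive* if the height drops there along the counterclockwise boundary, and *negative* otherwise.
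- A corner is *outward* if it is positive on $D_1$ or negative on $D_0$. Otherwise it is *inward*.
- A quadrant is *coherent* if it is bounded by one incoming and one outgoing edge. The two coherent quadrants of a crossing have the same sign. We call the crossing positive, negative, outward or inward accordingly.
- A polygon is *aligned* if all its corners are coherent. It is *big* if it is aligned and all its corners are outward.

### Previous results

Sabloff and Traynor [ST] defined monotone capacities for slices of unknotted, planar, flat-at-infinity Lagrangians. The strongest result I know for general diagrams is the following.

**Theorem (Datta [D, Theorem 1.4]).** *Let $a$ be the absolute value of the signed area of $D_0$. Suppose that $L$ is connected and relatively exact, meaning $\omega(\pi_2(\mathbb C^2,L))=a\mathbb Z$. Let $A$ be big, and suppose $a=0$ or $\operatorname{area}A\le a$. Then one of the diagrams bounds a disk $B\ne A$ whose outward corners are corners of $A$, with $\operatorname{area}B\le\operatorname{area}A$. Equality requires the same corners and the same relative class.*

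Here $B$ is not asserted to be convex or aligned.

Other restrictions on cobordisms assume monotonicity and embedded ends [BC], exactness and Legendrian ends [EHK], or unobstructedness [H]. I also recall later work of Datta and Sabloff on Floer theory for Lagrangian tangles. To my knowledge none of this work contains the theorems below, although I could check the literature only from memory.

### New results

**Theorem 1.** *Let $L$ be any cobordism and $A$ any big polygon. Then at least one of the following holds.*

1. *There is an aligned polygon $B$ with at least one inward corner and $\operatorname{area}B<\operatorname{area}A$, whose outward corners form a subsequence of the cyclic sequence of corners of $A$.*
2. *There is a big polygon $B\neq A$ with the same area and the same cyclic sequence of corners. Corresponding sides of $A$ and $B$ are homotopic in $L$ rel endpoints. If there are no corners, the boundaries are freely homotopic in $L$.*

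This contains Datta's theorem. It removes relative exactness, the area bound and connectedness, and it strengthens the conclusion. Neither the orientability of $L$ nor the alignment of $A$ can be removed (Proposition 14).

Theorem 1 comes from a single coefficient of an identity. Name the points $c',c''\in\partial L$ over a crossing $c$ so that the counterclockwise boundary of a coherent quadrant arrives at $c'$ and leaves from $c''$. Introduce a letter $x_c$, regarded as an arrow from $c'$ to $c''$.

A *word* is a composable string $g_0x_{c_1}g_1\cdots x_{c_m}g_m$, where $m\geq0$ and the $g_i$ are homotopy classes of paths in $L$. A *cyclic word* is a closed-up word modulo rotation. For $m=0$ this means a free homotopy class of loops. The boundary of an aligned polygon $B$ spells a cyclic word $W(B)$.

A *series* is a formal sum over $\mathbb F_2$ of terms $T^aW$ with $a\ge0$, having finitely many terms below any bound on $a$. Its *valuation* is its least exponent, with $\operatorname{val}0=\infty$. Define the *potentials*
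$$\Phi_j=\sum_{B\text{ aligned polygon of }D_j}T^{\operatorname{area}B}\,W(B).$$

**Theorem 2.** *Let $L$ be any cobordism. For each inward crossing $c$ there is a series $\varepsilon_c$ of words from $c'$ to $c''$, of positive valuation and containing only outward letters, such that*
$$\Phi_0=\Phi_1\quad\text{after substituting }x_c=\varepsilon_c\text{ for all inward }c.$$

*Proof of Theorem 1 from Theorem 2.* The substitution does not change the term $T^{\operatorname{area}A}W(A)$. This term must therefore cancel in $\Phi_0+\Phi_1$ against a term arising from another aligned polygon $B$. If $B$ has no inward corner, we get (2). Otherwise the substitution strictly raises its exponent and retains its outward letters in order, which gives (1). ∎

**Method and credit.** Flattening the ends and following one-parameter families of disks is Datta's idea. We additionally reverse each inward crossing by introducing an interior double point. Every aligned polygon then becomes a regular boundary point of one moduli space, and a parity argument controls bubbling without exactness. The algebra is modelled on bounding cochains [AJ], polygon potentials [CHL] and cobordism maps [EHK].

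## 2. A normal form

The *phase* of an oriented Lagrangian plane is $dz\wedge dw(e_1,e_2)\in S^1$, where $(e_1,e_2)$ is an oriented orthonormal basis. Oriented planes $P$ and $iP$ have equal or opposite phases. We call a double point with these tangent planes *even* or *odd*, respectively.

**Proposition 3.** *After changing $D_0,D_1$ by area-preserving diffeomorphisms of the plane, there is a Lagrangian immersion $\iota:L\to\mathbb C^2$, extending to a slightly larger open surface $L^+$, with the following properties.*

- **(N1)** *On the interior of $L$ we have $0<t<1$. The boundary maps onto $D_0\times\{0\}$ and $D_1\times\{i\}$. Along it the tangent plane is $\mathbb R\xi\oplus\mathbb R\nu$, where $\xi$ is the unit tangent to $D_j$ and $\nu$ is a unit vector in the $w$-line pointing strictly into the slab.*
- **(N2)** *The double points are the crossings $c$, which are even, and one odd interior point $d_c$ for each inward $c$. Near each, after translation, the sheets are products of real lines $\ell_1\times\ell_2$ and $i\ell_1\times i\ell_2$.*
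- **(N3)** *Near a crossing of $D_1$, the sheet of $L$ through $c'$ is the higher one. Near a crossing of $D_0$, it is the lower one.*
- **(N4)** *For inward $c$, the line $\{z=c\}$ contains an embedded bigon $\beta_c$ with boundary on $\iota(L)$ and convex corners at $c$ and $d_c$. Let $\delta_c$ be its area. It is the only nonconstant holomorphic disk with boundary on $\iota(L)$ that passes through $d_c$ and has area at most $\delta_c$.*

The words "inward" and "outward" always refer to the original cobordism.

*Proof.* **Straightening.** Choose Hamiltonian diffeomorphisms of the plane that make $D_0$ and $D_1$ pairs of perpendicular segments near their crossings. Join them by a Hamiltonian isotopy that is stationary near its ends, and apply its suspension to $L$. The suspension is a symplectomorphism preserving $t$, and it does not change the potentials.

The symmetry $w\mapsto i-w$ exchanges the ends and reverses corner signs, so we describe only the top. Put $s=t-1$. Extend $K_1\to D_1$ to an immersion of a thin neighbourhood of the zero section in $K_1\times\mathbb R$, with coordinates $(\theta,p)$ and pulled-back area form $d\theta\wedge dp$. A collar of $L$ is then a graph
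$$p=-F_\theta,\qquad h=F_s,\qquad F(\theta,s)=s\,h_1(\theta)+O(s^2),$$
where $h_1$ is the height on $K_1$.

Choose $g(\theta)$ equal to $1$ near the upper point and $-1$ near the lower point of each crossing. Replace $F$ by $F+\chi(s)(sg-F)$. Here $\chi$ is a logarithmic cutoff with values in $[0,1]$, equal to $1$ near $0$, supported in $(-\eta,0]$, and satisfying $|s\chi'|\le\eta$. The altered slices project $C^1$-close to $D_1$ and have heights $(1-\chi)h_1+\chi g+O(\eta)$. For small $\eta$ the surface therefore stays embedded.

**Flattening.** Replace $F(\theta,s)$ by $F(\theta,\rho(s))$, where $\rho(s)=s$ outside the collar, $\rho'>0$ for $s<0$, and $\rho(s)=-s^2/2$ near $0$. This reparametrizes the slices and multiplies heights by $\rho'$, so the interior stays embedded. Near $s=0$ we now have $F=-s^2g/2$. This gives (N1) and the linear model at the crossings.

**Reversing an inward crossing.** Fix $R>0$ such that the surface is linear in the ball $B_{3R}$ about $c$. There $F=\mp s^2/2$ on the two sheets. Choose a smooth function $\varphi$ on $(-\infty,0]$ such that:

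- $\varphi(s)=-s$ for $s\le-1$, and $\varphi(s)=s$ near $0$;
- $\varphi$ has exactly one negative zero $s_*$, near which $\varphi(s)=s_*-s$;
- $\int_{-1}^0(\varphi(s)+s)\,ds=0$.

Put $f(s)=\int_0^s(\varphi(\sigma)+\sigma)\,d\sigma$. For small $r>0$, replace $F$ on the two sheets by
$$\pm\big(-s^2/2+\kappa(\theta)\,r^2f(s/r)\big).$$
Here $\kappa$ is a fixed bump function, equal to $1$ near the point over $c$ and supported within distance $R/2$ of it.

The change is supported in $B_R$. Near $s=0$, the function $F$ is still $s^2$ times a function of $\theta$. Hence (N1) persists, and the same formula defines $L^+$. Where $\kappa=1$, the sheets are the products of the two strands with the curves $h=\pm r\varphi(s/r)$. Where $\kappa'\ne0$, the strands move by $O(r^2)$. We therefore create exactly one double point $d_c$ and a bigon of area $O(r^2)$, and (N3) holds.

**Parity.** Along $K_1$ the phase is $\xi\nu$, up to a common sign. At a crossing,
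$$\xi(c'')=i\xi(c'),\qquad \nu(c')=e^{-i\pi/4},\qquad \nu(c'')=e^{-3i\pi/4}.$$
So the phases agree. At $d_c$ the two downward vectors $\nu$ are interchanged, so the phases are opposite.

**Uniqueness of the bigon.** By the monotonicity lemma, a holomorphic disk through $d_c$ that reaches $\partial B_{2R}$ has area bounded below independently of $r$. For small $r$, a disk $u$ as in (N4) therefore lies in $B_{2R}$.

The boundary values of $z\circ u$ lie in two perpendicular segments, thickened by $O(r^2)$ away from $c$. Near $c$, all four open quadrants belong to the unbounded component of the complement of this set. A nonconstant holomorphic function is open and omits that component, so its values cannot approach $c$. Hence $z\circ u\equiv c$.

The function $w\circ u$ now has boundary on the curves $h=\pm r\varphi(s/r)$, so it covers the bigon between them. The area bound forces degree one. ∎

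## 3. Holomorphic disks

Let $\Omega$ be the intersection of $\{0<t<1\}$ with a large open ball containing $\iota(L)$, minus small disjoint closed balls about the double points. Take these small balls inside the linear models. Let $\mathcal J$ be the space of smooth $\omega$-compatible almost complex structures equal to $i$ outside $\Omega$.

A *disk* is a continuous, finite-area $J$-holomorphic map $u:\mathbb D\to\mathbb C^2$ whose boundary lifts continuously to $L$, except at finitely many *corners* where the lift changes sheet. Disks are nonconstant unless stated otherwise, and are taken up to reparametrization. We sometimes allow boundary on $L^+$. In a half-plane coordinate $\zeta$ at a corner, Schwarz reflection shows that $u-u(0)$ is $\zeta^{1/2}$ times a holomorphic map.

Identify the two preimages of $d_c$ with $c'$ and $c''$ along the sides of $\beta_c$. A corner at $c$ or $d_c$ is *forward*, with *jump* $+1$, if the boundary passes from $c'$ to $c''$. Otherwise it is *backward*, with jump $-1$. All other boundary points have jump $0$.

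The squared phase is continuous on $\iota(L)$. Let $\mu(u)$ be its degree along $\partial u$. By (N2),
$$\mu(u)\equiv\#\{\text{corners of }u\text{ at the points }d_c\}\pmod 2.\tag{1}$$

### Standard analytic facts

We use the following standard results. See [MS, Chapters 3–4, Appendices B, C, E] and, for corners, [Se, §§8–13], [AJ, §4], [EES] and [IS].

**(F1) Index.** Close up the boundary path of tangent planes by clockwise rotations at the corners. With $m$ corners, the resulting loop has Maslov index $\mu-m$. The moduli space thus has virtual dimension $(2+\mu-m)+(m-3)=\mu-1$, and is a manifold of this dimension near a regular disk. For a line bundle with closed-up Maslov index $k\ge-1$, the operator $\bar\partial$ is onto with kernel of dimension $k+1$. A polygon, viewed as a holomorphic disk in $\mathbb C$, is regular and rigid.

**(F2) Transversality.** For a dense set of $J\in\mathcal J$, called *generic*, every disk with an injective point mapped into $\Omega$ is regular. An injective point is an interior point $\zeta$ with $du(\zeta)\ne0$ and $u^{-1}(u(\zeta))=\{\zeta\}$.

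**(F3) Compactness.** Areas of disks are bounded below by some $\hbar>0$. An area bound also bounds the number of corners, by monotonicity in the linear models. If $J_n\to J$, a sequence of $J_n$-disks of bounded area has a subsequence converging to a stable tree of disks, with the original corners as marked points. Area and $\mu$ are additive. Marked points keep their jumps, and the two sides of a node have opposite jumps. A constant component has at least three special points and total jump zero. There are no spheres, since $\omega$ is exact.

**(F4) Gluing.** A pair of regular rigid disks, joined at corners of opposite jump at a double point and having no automorphisms, is the limit of exactly one end of the corresponding one-dimensional moduli space.

**(F5) Local structure.** Every nonconstant interior germ of a $J$-curve is a branched cover of an injective germ. Two injective germs through a point either agree up to reparametrization or meet only at that point. A continuous finite-area $J$-curve with boundary on an embedded Lagrangian is smooth up to the boundary.

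### Horizontal and inner disks

Call a disk *horizontal* if it lies in $\{w=0\}$ or $\{w=i\}$, and *inner* otherwise. The next lemma adapts arguments in [D], where the use of Hopf's lemma is credited to Côté.

**Lemma 4.** *An inner disk $u$ satisfies $0<t\circ u<1$, except at corners at crossings. These corners are forward, and $w\circ u-w(c)$ vanishes there to order exactly $1/2$. Moreover, $u$ meets $\Omega$.*

*Proof.* We treat the top. Put $Y=1-t\circ u$. The form $d(dt\circ J)$ vanishes on $\{t\ge1\}$ and near the double points, so $|\Delta Y|\le C\max(Y,0)$. The maximum principle gives $Y\ge0$.

If $Y\equiv0$, then $w\circ u$ is holomorphic with constant imaginary part, and $u$ is horizontal. So $Y>0$ in the interior, by the strong maximum principle.

Suppose $Y$ vanishes at a boundary point that is not a corner. Its tangential derivative vanishes there, so by (N1) the tangential derivative of $u$ lies in the $z$-line. The normal derivative of $u$ then also lies in the $z$-line, contradicting Hopf's lemma.

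At a corner, $w\circ u-i$ has order $k+\frac12$ for an integer $k\ge0$ and takes values in the lower half-plane. Hence $k=0$, and it covers the sector between the two downward rays. The counterclockwise boundary of this sector arrives along the higher ray, so the corner is forward by (N3).

Finally, if $\partial u$ missed $\Omega$, it would lie in one of the small balls, and $u$ would have zero area. ∎

These properties are open. Near a corner at a crossing, $\zeta^{-1/2}(w\circ u-w(c))$ is holomorphic, nonzero and depends continuously on $u$. Hence a disk with boundary on $L^+$ that is close to an inner disk, or to two inner disks joined at $d_c$, has boundary on $L$.

**Lemma 5.** *A horizontal disk with $m_-$ backward corners has $\mu=2+b-m_-$, where $b\ge0$, and $b=0$ exactly when it is a polygon.*

*Proof.* Suppose it has $m_+$ forward corners. Apply the argument principle to the derivative of $z\circ u$. It shows that $\xi$ turns along the sides by $\pi\big(2+b-\frac12(m_++m_-)\big)$. Here $b$ counts interior critical points twice, boundary critical points once, and a corner of order $k+\frac12$ with weight $k$.

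The argument of $\nu$ is single-valued on $K_j$. It jumps by $-\pi/2$ at forward corners and by $\pi/2$ at backward ones. So $\nu$ turns along the sides by $\frac\pi2(m_+-m_-)$. Add the two angles and divide by $\pi$. ∎

## 4. Regularity without exactness

We need to decompose disks into simple ones. Such decompositions are due to Lazzarini [La] for embedded Lagrangians and Perrier [Pe] for immersed ones. We prove the version we use.

**Lemma 6.** *Let $v$ be a bounded, nonconstant, finite-area $J$-holomorphic map on the open disk. If $\operatorname{dist}(v(\zeta),\iota L)\to0$ as $|\zeta|\to1$, then $v$ extends to a disk.*

*Proof.* The set $v^{-1}(\iota L^+)$ has measure zero, because a complex tangent plane cannot be Lagrangian.

Let $U$ be the region cut off by a small circular arc $\sigma$ about a boundary point. Suppose $q\in v(U)$ has distance more than $\epsilon$ from $v(\sigma)$ and from all double points. We claim that $v|_U$ has area at least a positive constant depending only on $\epsilon$ and $(\iota,J)$.

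Work in a ball about $q$ of small fixed radius. If it misses $\iota L$, the claim is interior monotonicity. Otherwise a Weinstein chart gives a primitive $\lambda$ of $\omega$ on the ball with $|\lambda|\le C\operatorname{dist}(\cdot,\iota L^+)$. Let $a(r)$ be the area of $v|_U$ in $B_r(q)$, and let $\ell(r)$ be the length of its level curve $\gamma_r$ on $\partial B_r(q)$. For almost every $r$,
$$a(r)=\int_{\gamma_r}\lambda .$$
To see this, apply Stokes' theorem to $\chi\lambda$, where $\chi$ vanishes within distance $\eta$ of $\iota L^+$ and equals $1$ beyond distance $2\eta$. The error $d\chi\wedge\lambda$ is uniformly bounded and has shrinking support, so its integral tends to zero with $\eta$.

A closed component of $\gamma_r$ contributes at most a constant times its squared length. So does a non-closed component: it approaches $\iota L$, so $|\lambda|$ is bounded on it by a constant times its length. The coarea formula now gives $a\le C\ell^2\le C'(a')^2$. Hence $a(r)\ge r^2/(4C')$, proving the claim.

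By the Courant–Lebesgue lemma, we can choose $U$ with both $\operatorname{area}(v|_U)$ and the length of $v(\sigma)$ arbitrarily small. The claim then forces the connected set $v(U)$ to have small diameter. So $v$ extends continuously.

The extension is smooth away from the double points by (F5). Near a boundary point mapped to a double point, the squares of suitably rotated coordinates of $v$ are real on the boundary. They extend by reflection, so such boundary points are isolated. ∎

**Lemma 7.** *On the open disk, any disk factors as $u=\psi\circ\phi$, where $\phi$ is a holomorphic map onto a Riemann surface $S$, and $\psi:S\to\mathbb C^2$ is $J$-holomorphic and injective outside a countable set. There are disks $v_k=\psi\circ\phi_k$, $1\le k\le n$, with each $\phi_k$ injective and with repetitions allowed, such that*
$$\#\phi^{-1}(s)=\sum_k\#\phi_k^{-1}(s)\quad\text{for almost every }s\in S.\tag{2}$$

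*Proof.* Identify interior points at which $u$ has the same image germ. By (F5), the quotient is a Riemann surface $S$ with the stated factorization. It is noncompact because $\omega$ is exact. Its universal cover $\tilde S$ is therefore a topological plane, and the deck group is torsion-free. Lift the maps to $\tilde\phi$ and $\tilde\psi$, and measure area by $\tilde\psi^*\omega$.

Call a nonempty simply connected domain $E\subset\tilde S$ a *cell* if it has finite area and $\operatorname{dist}(\tilde\psi(s),\iota L)\to0$ as $s$ leaves compact subsets of $E$. A cell is not conformally $\mathbb C$, since removal of singularities would produce a sphere. By Lemma 6, its Riemann parametrization defines a disk. Thus a cell has area at least $\hbar$. Its boundary in $\tilde S$ maps into $\iota L$ and has measure zero.

Let $\Gamma$ be the set of limit points of $\tilde\phi(\zeta)$ as $|\zeta|\to1$, taken in the sphere $\tilde S\cup\{\infty\}$. It is compact and connected, so its complementary components are simply connected. Its finite part maps into $\iota L$.

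The map $\tilde\phi$ is proper over each complementary component $E$. If its image meets $E$, it therefore covers $E$ with finite degree. Such an $E$ is a cell, because preimages of a sequence leaving compact subsets of $E$ can accumulate only on $\partial\mathbb D\cup\tilde\phi^{-1}(\Gamma)$. So the multiplicity of $\tilde\phi$ is almost everywhere a finite sum of indicator functions of cells.

Suppose a cell $E$ meets $gE$ for a deck transformation $g\ne1$. Then $E\setminus\overline{gE}$ is nonempty. Otherwise equality of areas would make $E$ invariant under $g$ up to a null set, and its area would be infinite.

The components of $E\cap gE$ are simply connected. So are those of $E\setminus\overline{gE}$. Indeed, its complement in the sphere is the union of the connected sets $E^c$ and $\overline{gE}$, and these meet because $\overline{gE}\subset E$ would contradict equality of areas. All these components are cells.

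Thus $E$ splits, up to a null set, into at least two cells. Since cells have area at least $\hbar$, repeated splitting terminates. The final cells are disjoint from their translates and so inject into $S$. Their Riemann parametrizations give the $\phi_k$. ∎

**Proposition 8.** *For generic $J$, every inner disk has $\mu\ge1$. An inner disk is regular and has no automorphisms if $\mu=1$, or if $\mu=2$ and it has no corner at any $d_c$.*

*Proof.* Decompose an inner disk $u$ by Lemma 7. Each $v_k$ is inner, so it meets $\Omega$ and has injective points there. By (F1) and (F2), $\mu(v_k)\ge1$.

The differential of the argument of the phase vanishes near the double points, so it is the pullback of a one-form on $\mathbb C^2$. Thus $\mu$ is computed by integrating a fixed two-form, and (2) gives $\mu(u)=\sum_k\mu(v_k)\ge n$.

If $n=1$, then $u$ has an injective point in $\Omega$, so it is regular and has no automorphisms. The only remaining case is $n=2$ with $\mu(v_1)=\mu(v_2)=1$, where $u$ has no corner at any $d_c$.

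Suppose this $u$ has no injective point in $\Omega$. By (2), the images of $\phi_1$ and $\phi_2$ then agree almost everywhere over $\Omega$. Let $j_c$ denote the total jump of a disk at $d_c$. Up to sign, it is the boundary integral of $df$, where $f$ is a bump function on $L$ equal to $1$ near one preimage of $d_c$. We can choose $df$ to be the pullback of a one-form compactly supported in $\Omega$. By Stokes' theorem, $j_c(v_1)=j_c(v_2)$.

Their sum is $j_c(u)=0$, so $j_c(v_1)=0$ for every $c$. By (1), $\mu(v_1)$ is even, a contradiction. So $u$ has an injective point in $\Omega$ in this case too. ∎

## 5. Proof of Theorem 2

Fix a generic $J$. Among the disks whose corners at crossings are all forward, consider:

- $\mathcal M$: those with $\mu=2$ and no corner at an interior double point;
- $\mathcal P_c$: those with $\mu=1$ and exactly one corner at an interior double point, namely a backward corner at $d_c$;
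- $\mathcal Q_c$: the same, with a forward corner at $d_c$.

**Lemma 9.** *$\mathcal M$ is a one-manifold whose boundary points are exactly the aligned polygons of $D_0$ and $D_1$.*

*Proof.* Inner disks are interior points, by Proposition 8 and the openness noted after Lemma 4. By Lemma 5, the horizontal elements of $\mathcal M$ are exactly the aligned polygons.

Let $u$ be one of them, say at the top. Along its image, $J$ agrees with $i$ to infinite order. By (N1), the linearized problem with boundary on $L^+$ splits into a $z$-part and a $w$-part. The $z$-part is regular and rigid.

The $w$-part has boundary condition $\mathbb R\nu$ and closed-up Maslov index $0$, so it is onto with one-dimensional kernel. The kernel is spanned by $V=e^G$, where $G$ is holomorphic with $\operatorname{Im}G=\arg\nu\in(-\pi,0)$ on the boundary. The function $V$ has negative imaginary part on the sides and vanishes to order exactly $1/2$ at the corners.

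The nearby disks with boundary on $L^+$ thus form a curve $u_\sigma$ with $(w\circ u_\sigma-i)/\sigma\to V$. By reflection, this convergence also holds near each corner after division by $\zeta^{1/2}$. For small $\sigma$, the boundary of $u_\sigma$ therefore lies on $L$ exactly when $\sigma\ge0$. ∎

**Lemma 10.** *Below any area bound, $\mathcal P_c$ and $\mathcal Q_c$ are finite, and $\mathcal M$ is compact apart from one end for each pair in $\bigsqcup_c\mathcal P_c\times\mathcal Q_c$ whose total area satisfies the bound.*

*Proof.* Consider a Gromov limit of disks in one of these spaces. Suppose it has $N$ nonconstant components, of which $H$ are horizontal.

A *junction* is either a node between two nonconstant components or a maximal subtree of constant components. If $r$ denotes the number of nonconstant components attached to a junction, then $\sum(r-1)=N-1$. By (F3), the jumps of those components at the junction add up to the total jump of the marked points it contains. This has two consequences.

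(a) *No junction has $r=1$.* By stability it would contain at least two marked points. There is at most one marked point at an interior double point, so they would lie at a crossing. Their total jump would be at least $2$, which one corner cannot match.

(b) *At a junction over a crossing, at most $r-1$ of the attached corners are backward*, because the total jump is nonnegative.

Every backward corner of a horizontal component occurs at such a junction, so there are at most $N-1$ of them. Lemma 5 and Proposition 8 give
$$\mu\ \ge\ 2H-(N-1)+(N-H)=H+1.\tag{3}$$

If $\mu=1$, then $H=0$ and hence $N=1$. By (a), the limit lies in the original space. So $\mathcal P_c$ and $\mathcal Q_c$ are compact below any area bound, and they are discrete by regularity.

Suppose $\mu=2$ and $H=1$, so equality holds in (3). Then every junction lies over a crossing, and every inner component has $\mu=1$. But no component then has a corner at any $d_c$, so (1) excludes inner components. Thus $N=1$, and the limit lies in $\mathcal M$.

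Suppose $\mu=2$ and $H=0$. Either $N=1$ and the limit lies in $\mathcal M$, or $N=2$ and both components have $\mu=1$. In the latter case, (1) forces both to have a corner at their junction, which must lie over some $d_c$. The junction contains no marked point, so it is a single node. The limit is thus a pair in $\mathcal P_c\times\mathcal Q_c$.

Conversely, each such pair gives exactly one end, by Proposition 8, (F4) and the openness noted after Lemma 4. ∎

Starting at its corner $d_c$, a disk in $\mathcal P_c$ spells a word from $c'$ to $c''$. A disk in $\mathcal Q_c$ spells a word from $c''$ to $c'$. Let $P_c$ and $Q_c$ be the sums of these words, weighted by $T^{\text{area}}$.

Area and cyclic word are constant on each component of $\mathcal M$. A compact one-manifold has an even number of boundary points, so Lemmas 9 and 10 give
$$\Phi_0+\Phi_1=\sum_{c\text{ inward}}[P_cQ_c],\tag{4}$$
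where the brackets denote closing up to cyclic words.

We claim that if the generic $J$ is sufficiently close to $i$, then
$$P_c=T^{\delta_c}(x_c+R_c),\qquad\operatorname{val}R_c>0.\tag{5}$$
For $J=i$, the bigon $\beta_c$ has $\mu=1$. It is forward at $c$ by Lemma 4, hence backward at $d_c$, and it spells $x_c$. It is regular, because its $w$-part is a polygon and its $z$-part has closed-up Maslov index $-1$. It therefore persists, locally uniquely and with the same area and word, for nearby $J$.

Now let $J_n\to i$, and let $u_n\in\mathcal P_c(J_n)$ have area at most $\delta_c$. Any Gromov limit has a nonconstant component through $d_c$. By (N4), this component is $\beta_c$ and uses all the area. Observation (a), which did not use genericity, excludes constant components. So $u_n$ is eventually the perturbed bigon. This proves (5).

There are finitely many $R_c$, and each has positive valuation. Keeping the outward letters fixed, the system
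$$\varepsilon_c=R_c\big|_{x_e=\varepsilon_e\text{ for all inward }e}$$
is therefore a $T$-adic contraction. Iteration from zero gives a solution of positive valuation containing only outward letters. This substitution annihilates every $P_c$ by (5), and hence annihilates $\Phi_0+\Phi_1$ by (4). ∎

## 6. Consequences

In this section the ends are knots. Write $D_0\prec D_1$ if some connected cobordism has these diagrams, up to area-preserving diffeomorphisms of the plane. No exactness is assumed.

### Capacities

Fix a field $\Bbbk$ of characteristic $2$ and $\tau\in\Bbbk^\times$. Choose a base point on a knot diagram $D$, and let $n(B)$ be the signed number of times $\partial B$ passes it. Use commuting variables $x=(x_c)$ for the positive crossings and $y=(y_c)$ for the negative ones. Set
$$\Phi_D(x,y)=\sum_{B\text{ aligned}}\tau^{n(B)}\,T^{\operatorname{area}B}\prod_{\text{corners of }B}(x_c\text{ or }y_c).$$
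Define
$$C_+^\tau(D)=\sup_Y\operatorname{val}\Phi_D(x,Y(x)),\qquad C_-^\tau(D)=\sup_X\operatorname{val}\Phi_D(X(y),y).$$
Here $X$ and $Y$ range over tuples of series of positive valuation whose coefficients are polynomials over $\Bbbk$. Moving the base point only rescales variables by powers of $\tau$. So these numbers in $(0,\infty]$ depend only on $D$ and $\tau$.

**Theorem 11.** *If $D_0\prec D_1$, then $C^\tau_+(D_0)\le C^\tau_+(D_1)$ and $C^\tau_-(D_0)\ge C^\tau_-(D_1)$ for every $\tau$.*

*Proof.* Join the base points by an arc in $L$. In Theorem 2, send each path to $\tau$ raised to its intersection number with this arc. With superscripts indicating the ends, we obtain
$$\Phi_{D_1}\big(x^1,\varepsilon(x^1,y^0)\big)=\Phi_{D_0}\big(\varepsilon'(x^1,y^0),y^0\big),\tag{6}$$
where $\varepsilon$ and $\varepsilon'$ have positive valuation.

Given a substitution $y^0=Y(x^0)$, solve $X=\varepsilon'(x^1,Y(X))$ for $X(x^1)$ by iteration. Then
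$$\Phi_{D_1}\big(x^1,\varepsilon(x^1,Y(X))\big)=\Phi_{D_0}(X,Y(X)).$$
The right side has valuation at least $\operatorname{val}\Phi_{D_0}(x^0,Y(x^0))$. Taking suprema proves the first inequality. The second is symmetric. ∎

### Closed braids

A *closed braid diagram* winds monotonically about a point of the plane. Its *central face* is the face containing that point.

**Corollary 12.** *Let $D_0\prec D_1$ be closed braid diagrams, with any numbers of strands, and let $A_0,A_1$ be the areas of their central faces. Suppose the central face of $D_1$ has at least one corner and all its corners are positive. Then $A_0<A_1$, whatever the genus of the cobordism.*

*Proof.* The boundary of an aligned polygon winds monotonically about the centre, so the polygon covers the central face. Hence the central face is the unique aligned polygon of least area in each diagram.

Apply Theorem 1 to the central face of $D_1$. Alternative (2) is impossible, and the polygon $B$ in alternative (1) must lie on $D_0$. Thus $A_0\le\operatorname{area}B<A_1$. ∎

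The alignment of $B$ is essential here. Without it, a small face between the strands could serve as the little disk.

### Two complete classifications

We use the movie construction ([Li], [D, §2.3]). An isotopy $z_t(\theta)$ of knot diagrams with constant signed area lifts to an immersed Lagrangian annulus, by solving $\partial_\theta h=\omega(\partial_tz,\partial_\theta z)$. The growth rate of the area of a monogon equals the drop in height at its corner.

Let $8_+(a,b)$ be the positive figure-eight whose counterclockwise and clockwise lobes have areas $a$ and $b$. Let $C^{+-+}(a_0,a_1,a_2,a_3)$ be the chain of four faces with these areas, joined at three crossings of signs $+,-,+$.

**Theorem 13.**

1. *$8_+(a,b)\prec8_+(a',b')$ if and only if $a'-a=b'-b>0$.*
2. *$8_+(b,b)\prec C^{+-+}(a_0,a_1,a_2,a_3)$ if and only if $a_0-a_1=a_3-a_2>0$ and $b<\max(a_0,a_3)$.*

Datta's theorem does not give either obstruction in full. In (1), no big disk satisfies its area bound when $0<|a-b|<\min(a',b')$. In (2), the cobordisms are exact cylinders. Once $a_0-a_1=a_3-a_2>0$, the middle faces are little disks for the end faces, so that theorem puts no restriction on $b$.

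*Proof.* In these diagrams every edge borders the unbounded face, so the polygons are just the bounded faces. Both area equalities follow from Stokes' theorem.

(1) For $\tau\ne1$, comparing valuations in (6) gives $\min(a',b')>\min(a,b)$. Conversely, apply the movie construction with both lobes growing at the same positive rate.

(2) Put $e=a_0-a_1=a_3-a_2$. By symmetry, assume $a_0\le a_3$, so that $a_1\le a_2$. With a base point on the last face, (6) reads
$$T^{a_0}x_1+(T^{a_1}x_1+T^{a_2}x_3)\,\varepsilon+\tau^{\pm1}T^{a_3}x_3=T^b(1+\tau^{\pm1})\,\varepsilon'.$$
For $\tau=1$ this says $(T^{a_1}x_1+T^{a_2}x_3)(T^e+\varepsilon)=0$. Hence $\varepsilon=T^e$, and $e>0$.

For $\tau\ne1$, set $x_3=1$ and $x_1=T^{a_2-a_1}$. The left side becomes $T^{a_3}(1+\tau^{\pm1})$, so $a_3>b$.

For the converse, choose functions $f_j(q)=(1-q^2)^{3/2}g_j(q)$, with smooth $0<g_0<g_1$ on $[-1,1]$ and nondegenerate interior critical points, such that:

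- $2f_1$ has three interior critical points, with successive values $a_0,e,a_3$;
- $2f_0$ has one interior critical point, with value $b$.

This is possible because $b<\max(a_0,a_3)$: place a narrow peak of $f_0$ under the higher peak of $f_1$. Put $f=(1-t)f_0+tf_1$ and consider
$$z=q\mp i\,\partial_qf,\qquad w=\pm\partial_tf+it.$$
Substituting $q=\cos\theta$ shows that the two sheets form a smooth Lagrangian annulus. It is embedded because $\partial_tf>0$ for $|q|<1$. Maxima of $f_j$ give positive crossings and minima give negative ones. The face areas are the absolute differences of successive critical values of $2f_j$, including the endpoint values $0$. So the annulus has the required ends. ∎

### The remaining hypotheses are necessary

**Proposition 14.** *Theorem 1 fails if $L$ may be non-orientable. It also fails for oriented $L$ if alignment is deleted from both hypothesis and conclusion.*

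*Proof.* Consider a movie of one-crossing diagrams. Each nondegenerate extremum of the area of a monogon gives a transverse double point. Polterovich surgery [Po] removes it by a local modification.

At a maximum, a positive crossing closes as $t$ increases. The double point therefore has the intersection sign of an even point, by the computation in Proposition 3. Surgery at such a point respects the orientation. Indeed, the handle is $\{\gamma(s)v:v\in S^1\subset\mathbb R^2\}$, where $\gamma$ comes in along $\mathbb R_+$ and leaves along $i\mathbb R_+$, and its phase $\gamma\gamma'/|\gamma\gamma'|$ is the same at both ends.

For the first assertion, pass from $8_+(3,4)$ to $8_+(1,2)$ by letting the lobes grow, shrink and grow again. Remove both double points by surgery. The top lobe of area $1$ is big and is the unique smallest polygon of the two diagrams, so both alternatives fail.

For the second, take a closed two-strand braid with one crossing, central area $10$, and area $1$ between the strands. Let the central face grow slightly and shrink back, keeping the signed area fixed. Surgery gives an oriented cobordism whose crossing is positive at the bottom and negative at the top.

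At each end, the face between the strands is a non-aligned bigon with two outward corners. These two bigons have different corners. Every other polygon covers a central face and has area at least $10$. So both alternatives fail for the top bigon. ∎

## References

- [AJ] M. Akaho, D. Joyce, *Immersed Lagrangian Floer theory*, J. Differential Geom. 86 (2010).
- [BC] P. Biran, O. Cornea, *Lagrangian cobordism. I*, J. Amer. Math. Soc. 26 (2013).
- [CHL] C.-H. Cho, H. Hong, S.-C. Lau, *Noncommutative homological mirror functor*, Mem. Amer. Math. Soc. 271 (2021).
- [D] I. Datta, *Lagrangian cobordisms between enriched knot diagrams*, arXiv:2112.10015.
- [EES] T. Ekholm, J. Etnyre, M. Sullivan, *Legendrian contact homology in $P\times\mathbb R$*, Trans. Amer. Math. Soc. 359 (2007).
- [EHK] T. Ekholm, K. Honda, T. Kálmán, *Legendrian knots and exact Lagrangian cobordisms*, J. Eur. Math. Soc. 18 (2016).
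- [H] J. Hicks, *Wall-crossing from Lagrangian cobordisms*, Algebr. Geom. Topol. 24 (2024).
- [IS] S. Ivashkovich, V. Shevchishin, *Reflection principle and J-complex curves with boundary on totally real immersions*, Commun. Contemp. Math. 4 (2002).
- [La] L. Lazzarini, *Relative frames on J-holomorphic curves*, J. Fixed Point Theory Appl. 9 (2011).
- [Li] F. Lin, *Exact Lagrangian caps of Legendrian knots*, J. Symplectic Geom. 14 (2016).
- [MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
- [Pe] A. Perrier, *Structure of J-holomorphic disks with immersed Lagrangian boundary conditions*, arXiv preprint, 2018.
- [Po] L. Polterovich, *The surgery of Lagrange submanifolds*, Geom. Funct. Anal. 1 (1991).
- [Se] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, EMS, 2008.
- [ST] J. Sabloff, L. Traynor, *Obstructions to the existence and squeezing of Lagrangian cobordisms*, J. Topol. Anal. 2 (2010).
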